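\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\sym}{\mathrm{Sym}}

\begin{document}
\title[Numerically trivial automorphisms of irregular surfaces]{Irregular surfaces of general type with numerically trivial automorphisms}
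\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimal surface of general type with $q\geq 2$ and a nontrivial automorphism acting trivially on rational cohomology is known to be isogenous to a product. We treat the case $q=1$. If the Albanese fibres have genus at least $10$, then the surface is isogenous to a product, or shares an \'etale cover with the symmetric square of a bielliptic curve, or is obtained from fixed double covers of $\PP^1$ by the bigonal construction. All three cases occur. The bound $10$ is optimal, as we show by an example with $K^2=8\chi$ built from Humbert curves.
\end{abstract}
\maketitle

\section*{Introduction}
An automorphism of a smooth projective variety is \emph{numerically trivial} if it induces the identity on rational cohomology. A curve of genus at least $2$ has no such automorphism besides the identity. Surfaces of general type can have them, and one would like to know which surfaces do. We refer to \cite{CF26} for a recent account.

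Let $S$ be a minimal surface of general type and $\aut_0(S)$ its group of numerically trivial automorphisms. Cai, Liu and Zhang \cite{CLZ13} proved that this group is trivial if $q(S)\geq3$. Liu \cite{Liu18} proved that if $q(S)=2$ and $\aut_0(S)\neq1$, then $S$ is \emph{isogenous to a product}, that is, some finite \'etale cover of $S$ is a product of curves. For $q(S)=1$, Cai and Liu \cite{CL18} showed that $|\aut_0(S)|\leq4$, and that $S$ is isogenous to a product in case of equality. For groups of order $2$ this conclusion fails, by Cai's examples with a genus $2$ fibration \cite{Cai06}.

We extend Liu's theorem to $q=1$ with no hypothesis on the order of the group. The statement uses the \emph{bigonal construction} \cite{Don92}. Let $Z$ be a smooth projective curve, possibly disconnected, with an involution $\iota$, and let $u\colon Z/\iota\to\PP^1$ have degree $2$. We write $F(Z,u)$ for the normalization of the curve of divisors $x+y\in\sym^2Z$ whose image on $Z/\iota$ is a fibre of $u$. It inherits an involution from $\iota$.

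\begin{thm}\label{thm: main}
Let $S$ be a minimal smooth projective surface of general type with $q(S)\geq1$, and let $1\neq\sigma\in\aut_0(S)$. If $q(S)=1$, assume that the Albanese fibres have genus $g\geq10$. Suppose that $S$ is not isogenous to a product.

Then $q(S)=1$ and $\aut_0(S)$ has order $2$. There is a fixed pair $(Z,\iota)$ such that every general Albanese fibre $(F,\sigma)$ is of the form $F(Z,u)$; in particular $F/\sigma$ is hyperelliptic. Moreover, one of the following holds.
\begin{enumerate}
\item $Z/\iota$ is an elliptic curve, $Z$ has genus $(g+3)/2$, the surfaces $S$ and $\sym^2Z$ have a common finite \'etale cover, and
\[
K_S^2=\Big(8-\frac4{g-1}\Big)\chi(\mo_S).
\]
\item $Z/\iota$ consists of one or two copies of $\PP^1$.
\end{enumerate}
\end{thm}

Neither the list nor the bound on $g$ can be improved.

\begin{thm}\label{thm: sharp}
Both cases of Theorem~\ref{thm: main} occur with $g$ arbitrarily large. There is also a minimal surface $S$ of general type with $q(S)=1$, $g=9$, $K_S^2=8\chi(\mo_S)$ and a numerically trivial involution $\sigma$, such that $S$ is not isogenous to a product and $F/\sigma$ is not hyperelliptic.
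\end{thm}

We do not classify the surfaces with $g\leq9$. In case (ii), the families of maps $u$ that occur are characterized by Lemma~\ref{lem: criterion}, but we do not list them.

Here is the plan of the proof. After an \'etale base change, the Prym variety of $F\to F/\sigma$ is constant along the Albanese fibration. For an involution this forces the family of quotient curves to have slope at most $4$, and a theorem of Green and Lazarsfeld bounds their Clifford index by $2$. The main step is a strict slope inequality for tetragonal curves (Proposition~\ref{prop: slope}). What remains are hyperelliptic, bielliptic and trigonal curves, and plane quintics. The last two are ruled out because the base is elliptic, and the bielliptic case is reduced to Liu's theorem.

Positive-dimensional fibres of the Prym map were classified by Naranjo \cite{Nar96} for \'etale covers of curves of genus at least $13$; for ramified covers see \cite{NO22}. Slope bounds in terms of gonality were obtained for large genus by Lu and Zuo \cite{LZ18}, and through the bundle of conics of a tetragonal fibration by Beorchia and Zucconi \cite{BZ18}. The use of constant Prym varieties to construct surfaces goes back to Beauville; see \cite{CPT00}.

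\medskip
\noindent{\bf Notation and Conventions.} The ground field is $\C$.
\begin{itemize}[leftmargin=*]
\item A fibration has connected fibres. It is \emph{isotrivial} if its general fibres are mutually isomorphic.
\item $e(\cdot)$ is the topological Euler characteristic.
\item A superscript ${}^-$ denotes the sum of the nontrivial eigenspaces of the automorphism under consideration.
\item $\PP(\me)$ is the bundle of rank one quotients of $\me$.
\end{itemize}

\section{Preliminaries}
Let $f\colon S\to B$ be a fibration of a minimal surface of general type over an elliptic curve, and let $\sigma$ be an automorphism of prime order $p$ with $f\circ\sigma=f$. Let $j\colon B^\circ\to B$ be the inclusion of the regular values, and put $\V=(R^1f_*\Q)^-|_{B^\circ}$.

\begin{lem}\label{lem: criterion}
The automorphism $\sigma$ is numerically trivial if and only if it preserves every component of every fibre and $\V$ extends to a local system on $B$ without nonzero global sections.
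\end{lem}
\begin{proof}
By the decomposition theorem, $H^*(S,\Q)^-$ is the sum of $H^{*-1}(B,j_*\V)$ and of the non-invariant parts of the permutation representations on the components of the fibres. Since $e(B)=0$, the number $-\chi(B,j_*\V)$ is the sum of the codimensions of the spaces of local monodromy invariants. It vanishes exactly when $\V$ extends to $B$. In that case, by self-duality, all cohomology vanishes exactly when $H^0$ does.
\end{proof}

A polarized integral variation of Hodge structure of weight one on all of $B$ has constant period map, since the Siegel space is a bounded domain. Its monodromy is therefore finite, and it becomes constant after an \'etale base change.

\begin{defn}
The triple $(S,f,\sigma)$ is \emph{split} if $\V$ is constant and $\sigma$ preserves all fibre components. A \emph{twist} of a split triple is a free quotient $(S\times_BB')/\langle(\sigma,\tau)\rangle$, where $B'\to B$ is a connected \'etale cover of degree $p$ with group $\langle\tau\rangle$.
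\end{defn}

By Lemma~\ref{lem: criterion}, a numerically trivial $\sigma$ gives a split triple after an \'etale base change. Conversely, $\sigma$ is numerically trivial on every twist of a split triple. Twisting does not change the fibres, the invariant part of $R^1f_*\Q$, or the property of being isogenous to a product.

For a split triple, $H^*(S)^-=\V\otimes H^{*-1}(B)$. So the topological and holomorphic Lefschetz numbers of $\sigma$ are $e(S)$ and $\chi(\mo_S)$, and $\chi(\mo_{S/\sigma})=\chi(\mo_S)$. Suppose that $p=2$ and that $\sigma$ fixes a curve $R$ and $k$ isolated points. The Lefschetz formulas read $e(S)=k+e(R)$ and $4\chi(\mo_S)=k-K_SR$. Noether's formula then gives
\begin{equation}\label{eq: sign}
K_S^2=8\chi(\mo_S)+R^2.
\end{equation}

Next let $F\to C$ be a cyclic cover of curves with reduced branch divisor $\Delta$. The eigenspaces of $H^0(K_F)$ for a faithful character and its inverse are $H^0(K_C+L_1)$ and $H^0(K_C+L_2)$, where $L_1+L_2\sim\Delta$. First order deformations of the cover form the space $H^1(T_C(-\Delta))=H^0(2K_C+\Delta)^*$. Griffiths' formula for the differential of the period map gives the following.

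\begin{lem}\label{lem: torelli}
In a family of such covers, suppose that the Hodge structure on this eigenspace of $H^1(F,\C)$ is constant. Then the Kodaira--Spencer class annihilates the image of
\[
H^0(K_C+L_1)\otimes H^0(K_C+L_2)\to H^0(2K_C+\Delta).
\]
If the family is not isotrivial, this map is not surjective for the general member.
\end{lem}

We use two surjectivity criteria on a curve $C$ of genus $h$. The map above is onto if $\deg L_1\geq2$ and $\deg L_2\geq3$ \cite{Mum70}. A very ample line bundle of degree at least $2h+1-\mathrm{Cliff}(C)$ is normally generated \cite{GL86}. Recall that a curve of Clifford index $1$ is trigonal or a plane quintic, and that one of Clifford index $2$ is tetragonal or a plane sextic \cite{ELMS89}.

Let $\varphi\colon T\to B$ be a relatively minimal fibration of genus $h\geq2$ over any curve, with $\lambda=\deg\varphi_*\omega_{T/B}>0$. Then $K_{T/B}^2\geq(4-4/h)\lambda$ \cite{Xia87, CH88}. If the general fibre is not hyperelliptic, the inequality is strict, and for $h=3$ one has $K_{T/B}^2\geq3\lambda$ \cite{Kon93}. Suppose that $T$ is birational over $B$ to a double cover of a relatively minimal elliptic fibration $V\to B$, with branch divisor in $|2\delta|$. The formulas for the canonical resolution and the canonical bundle formula give Barja's inequality \cite{Bar01}:
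\begin{equation}\label{eq: barja}
K_{T/B}^2-4\lambda\ \geq\ 2K_{V/B}\,\delta-8\chi(\mo_V)\ \geq\ 2(h-5)\chi(\mo_V).
\end{equation}

\begin{lem}\label{lem: wp}
Let $Y\to B$ be a fibred surface with general fibre $\Phi\cong\PP^1$. Let $P$ be a nef $\Q$-divisor and $D$ an effective $\Q$-divisor whose horizontal components have coefficients less than $1$. Put $G=K_{Y/B}+D+P$, and assume that $G\Phi\geq0$.
\begin{enumerate}
\item $G$ is pseudo-effective.
\item If $P\equiv P'+D'+\epsilon\Phi$ with $P'$ nef, $D'$ effective and $\epsilon>0$, then $G-\epsilon'\Phi$ is pseudo-effective for some $\epsilon'>0$.
\end{enumerate}
\end{lem}
\begin{proof}
After adding a small ample divisor, we can replace $P$ by a general effective divisor with small coefficients. Then (i) follows from the logarithmic weak positivity theorem \cite[Theorem~4.13]{Cam04}. For (ii), apply (i) to $D+tD'$ and $(1-t)P+tP'$ with $t>0$ small.
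\end{proof}

Such decompositions arise as follows. If a nef, possibly $\Q$-twisted, vector bundle on $Y$ has a nonzero map to a line bundle, then that line bundle is the sum of the divisor of zeros of the map and a nef class.

\section{The slopes of tetragonal fibrations}\label{sec: slope}
In this section $B$ is any smooth projective curve, and $\varphi\colon T\to B$ is a family of nodal curves with smooth general fibre $C$. Let $\Delta$ be a possibly empty union of disjoint sections in the smooth locus of $\varphi$, with $K_{T/B}+\Delta$ nef. Put
\[
\kappa=(K_{T/B}+\Delta)^2,\qquad\lambda=\deg\varphi_*\omega_{T/B},
\]
and assume that $\lambda>0$. Let $\Delta'\subset\Delta$ be empty or consist of two sections, meeting $C$ in $p_1,p_2$. Accordingly, let $C'$ be $C$ or the nodal curve obtained by identifying $p_1$ and $p_2$. Let $\gamma$ be its arithmetic genus.

We call $C'$ \emph{trigonal} if it has a morphism of degree $3$ to $\PP^1$. We call it \emph{tetragonal} if it has one of degree $4$, or if $\Delta'\neq\emptyset$ and $C$ has one of degree $3$ separating $p_1$ and $p_2$.

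\begin{prop}\label{prop: slope}
Suppose that $\gamma\geq6$ and that $C$ is neither hyperelliptic nor bielliptic. If $C'$ is tetragonal, but neither trigonal nor a plane quintic, then $\kappa>4\lambda$.
\end{prop}
\begin{proof}
If $C'$ has a morphism of degree $4$, put $N=C'$. Otherwise let $N$ be $C$ with a copy of the target $\PP^1$ attached at $p_1$ and $p_2$. In both cases we have a Gorenstein cover $\rho\colon N\to\PP^1$ of degree $4$ with at most one node of $N$ in each fibre, and $H^0(\omega_N)=H^0(\omega_{C'})$. After a finite base change, $\rho$ is defined over $K=\C(B)$.

Let $\me_K$ be the kernel of the trace $\rho_*\omega_N\to\omega_{\PP^1}$. It has rank $3$ and degree $\gamma-3$, and $H^0(\me_K)=H^0(\omega_N)$. It is globally generated, since $h^0(\rho^*\mo(1))=2$ by Clifford's theorem. By \cite{CE96}, $N$ embeds in $\PP(\me_K)$ with $\mo(1)|_N=\omega_N$, as the complete intersection of two relative conics
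\[
q_i\in H^0(\sym^2\me_K(-b_i)),\qquad b_1\geq b_2,\quad b_1+b_2=\gamma-5.
\]

\smallskip\noindent\emph{Step 1: $b_2\geq0$.} The surface $q_1=0$ has degree $2(\gamma-3)-b_1=\gamma-1+b_2$ with respect to $\mo(1)$. If $b_2<0$, the canonical curve $C'\subset\PP^{\gamma-1}$ therefore lies on a surface of minimal degree. This is not the Veronese surface, since $C'$ is not a plane quintic. So it is a scroll. A general ruling cuts a moving divisor on $C$ which spans at most a line in the canonical space of $C$. As $C$ is not hyperelliptic, this divisor has degree $3$ and the ruling misses the node of $C'$. So $C'$ is trigonal, a contradiction.

\smallskip\noindent\emph{Step 2: models over $B$.} The bundle $\mh=\varphi_*\omega_{T/B}(\Delta')$ is $\varphi_*\omega_{T/B}$ or an extension of $\mo_B$ by it. Hence it is nef of degree $\lambda$. Let $\pi\colon Y\to B$ be a smooth projective model of $\PP^1_K$ on which $\mh_K\otimes\mo\to\me_K$ extends to a locally free quotient $\pi^*\mh\to\me$. Let $\mo(L)\subset\sym^2\me$ be the saturated invertible subsheaf defined by $q_1$. Put
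\[
A=c_1(\me),\qquad G=K_{Y/B}+A,\qquad M=G-L.
\]
For a fibre $\Phi$ of $\pi$ we have $G\Phi=\gamma-5$, $L\Phi=b_1$ and $M\Phi=b_2$. Since $\me$ is a quotient of $\pi^*\mh$, we have $R^1\pi_*\me=0$. The map $\mh\to\pi_*\me$ is generically bijective, so Riemann--Roch gives
\begin{equation}\label{eq: lambda}
\lambda\leq\deg\pi_*\me=\tfrac12A(A-K_{Y/B})-c_2(\me).
\end{equation}

\smallskip\noindent\emph{Step 3: $\kappa\geq4\lambda+LM$.} Blowing up a point of $Y$, with exceptional curve $E$, replaces $L$ and $M$ by $L+mE$ and $M+(1-m)E$ for an integer $m$. This adds $m(m-1)\geq0$ to $LM$. So for this step we may assume that $\mo(L)$ is a subbundle. Then $W=\{q_1=0\}\subset X=\PP(\me)$ is a flat conic bundle over $Y$.

Let $H$ be the tautological class. It is nef, and $K_{X/B}=-3H+L+M$. Regard $q_2$ as a rational section of $\mo(2H-M)$. After scaling it by an element of $K^*$, the isomorphism $\mo(1)|_N\cong\omega_N$ is the Poincar\'e residue $x\mapsto\mathrm{Res}(x/q_1q_2)$. Write
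\[
\mathrm{div}(q_2|_W)=\overline N+\sum m_i\Gamma_i,
\]
where $\overline N$ is the closure of $N$ and each $\Gamma_i$ lies over a vertical curve of $Y$. We claim that all $m_i\leq0$.

Let $\mo$ be the local ring of such a curve, and trivialize all bundles over $\mo$. A local section of $\mh$, multiplied by a generator of $\omega_B$, is a $2$-form on $T$ with logarithmic poles along $\Delta'$. It is regular along every vertical divisor on every model of $T$, because the pair formed by $T$ and the sum of $\Delta'$ and a fibre is log canonical. On the extra component $\PP^1$, if present, it is the product of a logarithmic $1$-form and a regular form from $B$, so the same holds there. Thus linear forms $x$ over $\mo$ give regular $2$-forms on the normalization of $\overline N$ over $\mo$.

Choose a general linear form $y$. It has no zero on $\overline N$ over $\mo$, and $\Sigma=\{y=q_1=0\}$ is finite and flat of degree $2$ over $\mo$. For linear forms $x,x'$, the function $x'/y$ is integral over $\mo$ on $\overline N$. The trace of a regular $2$-form is regular. Hence the sum over $N$ of the fibrewise residues of
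\[
\frac{xx'\,\Omega}{q_1\cdot yq_2}
\]
lies in $\mo$, where $\Omega$ generates $\omega_{\PP^2}(3)$. By the residue theorem on $\PP^2$, so does the sum of the residues over $\Sigma$. The products $xx'$ generate $H^0(\mo_\Sigma(2))$, and the residue pairing on $\mo_\Sigma$ is perfect over $\mo$. Therefore $1/q_2$ is regular on $\Sigma$. Since $y=0$ meets each $\Gamma_i$ at a general point, the claim follows.

It follows from the claim that
\[
H^2\overline N\geq H^2(2H-L)(2H-M)=4(A^2-c_2(\me))-2AG+LM.
\]
By \eqref{eq: lambda} the right side is at least $4\lambda+LM$. On a common resolution of $T$ and of its model in $X$, the divisors $K_{T/B}+\Delta$ and $H$ are nef and the first minus the second is effective. The extra component maps to a curve in $\PP(\mh)$, so it contributes nothing to $H^2\overline N$. Hence $\kappa\geq H^2\overline N$, which proves the inequality.

\smallskip\noindent\emph{Step 4: positivity of $G$.} From now on let $Y$ be minimal among the models of Step 2. Then $A$ is nef and positive on vertical $(-1)$-curves, so $G$ is nonnegative on all vertical curves. Let $\ma\subset\mh$ be the first step of the Harder--Narasimhan filtration. Its slope $\epsilon$ is positive, and the $\Q$-twist $\ma\langle-\epsilon\rangle$ is nef. The map $\pi^*\ma\otimes\bigwedge^2\me\to\mo(A)$ is nonzero. By Lemma~\ref{lem: wp}, $G-\epsilon'\Phi$ is pseudo-effective for some $\epsilon'>0$. So $G$ is nonnegative on irreducible curves of nonnegative square. On a horizontal curve $\Gamma$ with $\Gamma^2<0$, adjunction and the Hurwitz formula give $K_{Y/B}\Gamma\geq-\Gamma^2>0$. Thus $G$ is nef, and $G^2\geq\epsilon'G\Phi>0$.

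\smallskip\noindent\emph{Step 5: positivity of $M$.} Since $N$ is reduced, $q_1$ has generic rank at least $2$. Its adjugate is therefore a nonzero map
\[
a\colon\sym^2\me\to\mo(2A-2L)=\mo(2M-2K_{Y/B}).
\]
We claim that $a$ has only simple zeros on the generic fibre of $\pi$. At a multiple zero, with local parameter $s$, we could write $q_1=x^2+s^2q(y,z)$. The line $x=s=0$ meets $q_2=0$ in a scheme of length $2$ supported at singular points of $N$. The fibre contains at most one node, so this scheme is supported at a single node. There $q_2=0$ is smooth and tangent to the line. The quadratic part of $q_1$ is then degenerate on the tangent plane of $q_2=0$, which is impossible at a node.

Hence $M=K_{Y/B}+\frac12D+\frac12P$, where $P$ is nef and $D$ is effective with reduced horizontal part. By Step 1 and Lemma~\ref{lem: wp}, $M$ is pseudo-effective, so $GM\geq0$. If $q_1$ has generic rank $3$, then $a$ is nonzero on $\pi^*\ma\otimes\me$, and part (ii) of that lemma gives $GM>0$.

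\smallskip\noindent\emph{Step 6: conclusion.} Put $\theta=b_2/(\gamma-5)\in[0,\frac12]$. Since $(M-\theta G)\Phi=0$, the Hodge index theorem gives $(M-\theta G)^2\leq0$. Therefore
\[
LM=GM-M^2\geq\theta^2G^2+(1-2\theta)GM.
\]
This is positive unless $b_2=0$ and $q_1$ has generic rank $2$. In that case the two lines of $q_1$ split the general fibre of $\rho$ into two pairs. This is impossible if $N$ has components of degrees $3$ and $1$. So $N=C'$, and $C$ is a double cover of the curve $C_0$ parametrizing these lines. The double cover $C_0\to\PP^1$ is branched only at zeros of $a$. There are at most $2b_2+4=4$ of these, as $\me_K$ is globally generated. Thus $C$ is hyperelliptic or bielliptic, contrary to assumption.
\end{proof}

Plane sextics are handled by the method of \cite{CH88}.

\begin{lem}\label{lem: sextic}
If $\Delta=\emptyset$ and $C$ is a smooth plane sextic, then $\kappa>4\lambda$.
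\end{lem}
\begin{proof}
The Harder--Narasimhan filtration of $\varphi_*\omega_{T/B}$ gives weights $w_1\geq\dots\geq w_{10}$, of sum $\lambda$, on the space $H^0(K_C)$ of cubic forms. The degree $\kappa+\lambda$ of $\varphi_*\omega_{T/B}^2$ is at least the total weight of the quotient filtration on $H^0(2K_C)$. The second Hilbert point of the cubic Veronese surface is semistable \cite{Kem78}. So the induced filtration on the $28$-dimensional space of sextic forms has weight at least $28\cdot2\lambda/10$. Dividing by the equation of $C$ removes a weight of at most $2w_1$. Since $K_{T/B}-w_1C$ is pseudo-effective, $\kappa\geq18w_1$. Hence $\kappa+\lambda\geq\frac{28}5\lambda-\frac19\kappa$, that is, $\kappa\geq\frac{207}{50}\lambda$.
\end{proof}

\section{The Albanese fibres}
Throughout this section $(S,f,\sigma)$ is a split triple with $p\in\{2,3\}$, and its general fibre $F$ has genus $g\geq10$. Let $C=F/\sigma$ have genus $h$, and let $\Delta\subset C$ be the branch divisor, of degree $r$.

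\begin{prop}\label{prop: isotrivial}
If $f$ is isotrivial, then $S$ is isogenous to a product.
\end{prop}
\begin{proof}
The surface $S$ is birational over $B$ to $(F\times\tilde B)/G$, where $G$ is a finite group acting faithfully on both factors and $\tilde B/G=B$. The group $G$ commutes with $\sigma$ and acts trivially on $H^1(F)^-$. Let $d=|G|$, and let $r_0$ be the number of fixed points of $\sigma$ on $F/G$.

A nontrivial eigenspace of $H^1(F,\C)$ has dimension $\nu=2h-2+r=-e(C\setminus\Delta)$. The corresponding number for $F/G$ is also $\nu$, so $r_0\leq\nu+2$. Consider the map $C\to C/G$ of degree $d$. A point of $C\setminus\Delta$ over one of the $r_0$ branch points has ramification index divisible by $p$. The Hurwitz formula gives
\[
\nu\geq d\nu-dr_0/p\geq d\big(\nu-(\nu+2)/p\big).
\]
If $p=3$, then $\nu\geq6$ and $d=1$. If $p=2$, then $\nu\geq9$ and $d\leq2$.

Suppose that $d=2$ and that $G$ fixes a point $(x,y)$. The minimal resolution of the quotient has no $(-1)$-curves in its fibres, so it is $S$. As $\sigma$ preserves the $(-2)$-curve over $(x,y)$, it fixes $x$. Then the non-cyclic group $\langle\sigma\rangle\times G$ fixes a point of $F$, which is impossible. So $G$ acts freely.
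\end{proof}

For the rest of the section, assume that $f$ is not isotrivial.

\begin{prop}\label{prop: three}
We have $p=2$.
\end{prop}
\begin{proof}
Suppose that $p=3$. In the notation of Lemma~\ref{lem: torelli}, we have $\Delta=\Delta_1+\Delta_2$ with $3L_1\sim\Delta_1+2\Delta_2$ and $3L_2\sim2\Delta_1+\Delta_2$. If $r\geq5$, both $L_i$ have degree at least $2$ and one has degree at least $3$, contradicting that lemma. So $r\leq4$. As $g=3h-2+r$, either $h\geq4$, or $h=3$ and $r\geq3$.

Let $T$ be the minimal model of $S/\sigma$. The Bogomolov--Miyaoka--Yau inequality gives
\[
9\chi(\mo_T)=9\chi(\mo_S)\geq K_S^2\geq3K_T^2.
\]
The last inequality is strict if $r>0$, because $K_S$ is positive on horizontal ramification curves. By the slope inequalities, $C$ is hyperelliptic and $(h,r)$ is $(4,0)$, $(3,3)$ or $(3,4)$.

If $(h,r)=(4,0)$, then $F\to\PP^1$ is Galois with group $\mathfrak S_3$ (compare \cite{AP16}). This group acts faithfully on the constant system $\V$, so its action is defined over $\C(B)$. The quotient $D$ of $F$ by a transposition has genus $3$, and $H^1(D,\Q)\subset\V$. So $D$ forms a constant family. It has a base point free $g^1_3$, necessarily of the form $|K_D-x|$. The resulting morphism $x\colon B\to D$ is constant, so $f$ is isotrivial, a contradiction.

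Let $h=3$. We may assume that $\deg L_2=2$ and $\deg L_1=r-2$. The Kodaira--Spencer class defines a non-split extension
\[
0\to\mo(-L_1)\to E\to\mo(K_C+L_2)\to0,
\]
and $h^0(E)=4$ by Lemma~\ref{lem: torelli}. As $h^0(\det E)\leq3$, the kernel of $\bigwedge^2H^0(E)\to H^0(\det E)$ contains a nonzero decomposable vector. So $E$ has a line subbundle $A$ with $h^0(A)\geq2$. The quotient $M$ satisfies $h^0(A)+h^0(M)\geq4$, and $M+L_1$ is effective of positive degree.

If $r=4$, then $(A,M)$ is $(K_C,\mo)$ or $(g^1_2,g^1_2)$. Thus $L_1\sim L_2$, which gives $\Delta_1\sim\Delta_2\sim L_1\sim g^1_2$. If $r=3$, there are three possibilities: $M=\mo$; or $A=K_C$ and $M$ is effective; or $\{A,M\}=\{g^1_2,g^1_2+x\}$. In each of them $L_1\sim x$ for a point $x$. Then $\Delta\sim3x$ shows that $\Delta-3x$ is the difference of two members of $g^1_2$.

In both cases $F$ is obtained by adjoining the cube root of a coordinate on $\PP^1$. It is thus a cyclic cover of $\PP^1$ of degree $6$, with at least six branch points of order $2$. For a faithful character, the two line bundles of Lemma~\ref{lem: torelli} on $\PP^1$ have degree at least $3$. So the multiplication map is onto, a contradiction.
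\end{proof}

If $r\leq2$, let $C'$ be $C$ with the points of $\Delta$ identified.

\begin{prop}\label{prop: list}
We have $r\leq4$, and one of the following holds:
\begin{enumerate}
\item $C$ is hyperelliptic;
\item $r=0$ and $C$ is bielliptic;
\item $r\leq2$ and $C'$ is trigonal or a plane quintic.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\eta$ define the double cover, so that $2\eta\sim\Delta$. By Lemma~\ref{lem: torelli}, $K_C+\eta$ is not normally generated and $r\leq4$. Since $g=2h-1+r/2$, we have $h\geq5$, and $h\geq6$ if $r=0$. Assume that $C$ is not hyperelliptic.

Make a base change $B_1\to B$ after which the relatively minimal model $S_1$ is semistable and the fixed points on the generic fibre are rational. The fixed locus of $\sigma$ on $S_1$ consists of a union $R$ of $r$ disjoint sections and of $k$ isolated points. Each isolated point is a node of its fibre. Put $T=S_1/\sigma$, write $\Delta$ also for the image of $R$, and define $\kappa$ and $\lambda$ as in Section~\ref{sec: slope}. The class $K_{T/B_1}+\Delta$ pulls back to the nef class $K_{S_1/B_1}+R$.

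The anti-invariant Hodge bundle is trivial. So the Hodge bundle of $S_1$ has degree $\lambda$, and $\lambda>0$. With $\psi=K_{S_1/B_1}R=-R^2$, the holomorphic Lefschetz formula reads $4\lambda=k-\psi$. Noether's formula gives $K_{S_1/B_1}^2\leq12\lambda-k=8\lambda-\psi$. Hence
\begin{equation}\label{eq: four}
\kappa=\tfrac12(K_{S_1/B_1}+R)^2\leq4\lambda.
\end{equation}

Suppose that $C$ is bielliptic. We may assume that a bielliptic involution is defined over $B_1$. Let $K_0$ be the relative canonical class of the relatively minimal model of $T$. Then $\kappa\geq K_0^2+K_0\Delta$, and $K_0^2\geq4\lambda$ by \eqref{eq: barja}. By Arakelov's theorem $K_0$ is positive on sections. So \eqref{eq: four} forces $r=0$. From now on, assume that $C$ is not bielliptic.

Let $r=0$. If $K_C+\eta$ is not very ample, then $\eta\sim Q-Q'$ with $Q,Q'$ effective of degree $2$, and $2Q\sim2Q'$ shows that $C$ has gonality at most $4$. Otherwise $\mathrm{Cliff}(C)\leq2$. In either case $C$ is trigonal, tetragonal or a plane sextic. Now \eqref{eq: four}, Proposition~\ref{prop: slope} and Lemma~\ref{lem: sextic} give (iii).

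Let $r>0$, and form $C'$ from any two points $p_1,p_2\in\Delta$. We show that $C'$ is trigonal or tetragonal. This is clear if $C$ is trigonal, so suppose it is not. If $K_C+\eta$ is not very ample, then $\eta\sim Q-Q'$ with $Q,Q'$ effective of degrees $2$ and $2-r/2$. The distinct equivalent divisors $\Delta+2Q'$ and $2Q$ are then disjoint, and they give a morphism of degree $4$ on $C'$. If $K_C+\eta$ is very ample, then $r=2$ and $C$ is a plane quintic. Choose $x$ such that $p_1+p_2+x$ is contained in a line section, and project from $x$.

By \eqref{eq: four} and Proposition~\ref{prop: slope}, $C'$ is trigonal or a plane quintic. Hence $C$ has a $g^1_3$, which is unique. Either $p_1,p_2$ lie in one of its members, or $h=5$ and $p_1+p_2\sim K_C-2g^1_3$. If $r=4$, the first alternative holds for at most three of the six pairs and the second for at most one. So $r=2$.
\end{proof}

\begin{rmk}
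This proof uses only that the Prym variety is constant. So Proposition~\ref{prop: list} applies to the general member of every positive-dimensional family of double covers with constant Prym variety and $g\geq10$.
\end{rmk}

The next proof uses that $B$ is elliptic. For the facts on elliptic curves in $W^1_4$ and in Fano surfaces that appear in it, compare \cite{DF93} and \cite{Rou09}.

\begin{prop}\label{prop: exclude}
Case {\upshape(iii)} of Proposition~\ref{prop: list} does not occur.
\end{prop}
\begin{proof}
Suppose that $C'$ is trigonal. We use Recillas' construction \cite{Rec74, Don92}. The $g^1_3$ is unique, hence defined over $\C(B)$. The monodromy of the family of towers $F\to C\to\PP^1$ lies in the group of signed permutations $W(B_3)=W(D_3)\times\{\pm1\}$. For a single tower it lies in $W(D_3)\cong\mathfrak S_4$, since every fibre of $C\to\PP^1$ contains an even number of points of $\Delta$.

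We obtain a family of covers $X_t\to\PP^1$ of degree $4$, such that $F_t$ is birational to the curve of pairs of points in a common fibre. Their monodromy contains $\mathfrak A_4$, because $F_t$ is connected. The local system $H^1(X_t,\Q)$ is $\V$ twisted by a character with values $\pm1$. So all $X_t$ are isomorphic to one curve $X$ of genus $n=g-h\geq5$. It is not hyperelliptic, by the Castelnuovo--Severi inequality. Hence no automorphism of $X$ acts as $-1$ on $H^1(X)$, and the family $X_t$ is constant.

The pencils give a nonconstant morphism $B\to\pic^4(X)$, $t\mapsto L_t$. As $B$ is elliptic, its tangent direction is a fixed point $v$ of the canonical space $\PP^{n-1}$. This direction annihilates $H^0(L_t)\cdot H^0(K_X-L_t)$. So $v$ lies in the plane spanned by each divisor of $|L_t|$. The curves $F_t$ sweep out $\sym^2X$, so a general pair of points of $X$ lies in such a divisor. Projection from $v$ sends the four points of this divisor to collinear points. These are distinct, because the images of the pair are distinct and the monodromy is doubly transitive. Thus the general secant of a nondegenerate curve in $\PP^{n-2}$, where $n-2\geq3$, is a multisecant. This contradicts the trisecant lemma.

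Suppose that $C'$ is a plane quintic. It has at most one node, and $F$ gives an admissible double cover $F'\to C'$. By \cite[Chapter~VI]{Bea77} and \cite{DS81} there are two possibilities, according to the parity of the cover. In the even case the Prym variety is the Jacobian of a curve $X$ of genus $5$, and $F'=W^1_4(X)$. Then $f$ is isotrivial by Torelli's theorem.

In the odd case the cover determines a smooth cubic threefold $\mathcal X$ and a line $\ell\subset\mathcal X$. The Prym variety is the intermediate Jacobian $J$, and $F'$ is the curve of lines meeting $\ell$. The cubic is the projectivized tangent cone to the theta divisor of $J$ at its singular point \cite{Bea82}, so it forms a constant family. We get a nonconstant morphism $t\mapsto\ell_t$ from $B$ to the Fano surface of $\mathcal X$. This surface embeds in $J$, and its projectivized tangent plane at $\ell$ is $\ell$ itself \cite{CG72}. So all the lines $\ell_t$ pass through one point, the tangent direction of the image of $B$ in $J$. The irreducible curve $F'_t$ then contains that elliptic curve, although its geometric genus is $g\geq10$.
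\end{proof}

\begin{prop}\label{prop: bielliptic}
In case {\upshape(ii)} of Proposition~\ref{prop: list}, the surface $S$ is isogenous to a product.
\end{prop}
\begin{proof}
As $h\geq6$, the bielliptic involution is unique. So the minimal model $T$ of $S/\sigma$ is birational to a double cover of a relatively minimal elliptic fibration $V\to B$. The fixed curve $R$ of $\sigma$ is vertical, so $R^2\leq0$. By \eqref{eq: sign}, $2K_T^2\leq K_S^2\leq8\chi(\mo_T)$. Then \eqref{eq: barja} gives $\chi(\mo_V)=0$.

Hence all singular fibres of $V$ are multiples of smooth curves, and the first cohomology of its fibres extends to a local system on $B$. After an \'etale base change, this is a constant subsystem of the invariant part of $R^1f_*\Q$. A twist of the resulting triple has $q\geq2$ and a numerically trivial involution. It is isogenous to a product by \cite{CLZ13, Liu18}, and hence so is $S$.
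\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm: main}]
By \cite{CLZ13, Liu18, CL18}, we have $q(S)=1$ and $\aut_0(S)$ has order $2$ or $3$. The automorphism $\sigma$ has a fixed point because $e(S)>0$, so it acts trivially on the Albanese curve $B$. After an \'etale base change we have a split triple $(S,f,\sigma)$. By Proposition~\ref{prop: isotrivial}, $f$ is not isotrivial. By Propositions~\ref{prop: three}--\ref{prop: bielliptic}, $\sigma$ is an involution, $C=F/\sigma$ is hyperelliptic and $r\leq4$.

Apply the bigonal construction over $\C(B)$ to the towers $F_t\to C_t\to\PP^1$. It gives towers $Z_t\to Z_t/\iota\xrightarrow{u_t}\PP^1$, and $F_t=F(Z_t,u_t)$ since the construction is involutive. Both $H^1(Z_t,\Q)^-$ and $H^1(F_t,\Q)^-$ are associated with the two-dimensional irreducible representation of the dihedral group of order $8$. So the local system $H^1(Z_t,\Q)^-$ is isomorphic to $\V$. The map $u_t$ is branched exactly at the points whose fibre in $C_t$ contains just one point of $\Delta$. There are at most four of these.

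If there are at most two, then $Z_t/\iota$ is one or two copies of $\PP^1$. The whole Hodge structure $H^1(Z_t,\Q)$ is then constant. By Torelli's theorem, the isomorphism class of $(Z_t,\iota)$ is constant. This is case (ii).

Otherwise $r=4$, the curve $Z_t/\iota$ is elliptic, and $Z_t$ has genus $g-h+1=(g+3)/2$. The cover $Z_t\to Z_t/\iota$ has $g+1\geq6$ branch points, so it is isotrivial by Lemma~\ref{lem: torelli}. The anti-invariant $1$-forms embed $Z_t/\iota$. Hence an automorphism that commutes with $\iota$ and fixes these forms is the identity. So the family is constant, equal to some $Z\to E$. The pencils $u_t$ give a nonconstant, hence \'etale, morphism $B\to\pic^2E$, and $S$ is birational to $\sym^2Z\times_{\pic^2E}B$. This surface contains no rational curve, since a bielliptic curve of genus at least $4$ is not hyperelliptic. It is therefore isomorphic to $S$. Finally, the symmetric square of a curve of genus $m$ has
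\[
K^2=(m-1)(4m-9),\qquad\chi=\tfrac12(m-1)(m-2).
\]
This gives the formula in (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: sharp}]
\emph{Case} (i). Let $Z\to E$ be a double cover of an elliptic curve, with $Z$ of genus $m\geq7$. The fibration $f\colon X=\sym^2Z\to B=\pic^2E$ has general fibre $F(Z,u)$, of genus $2m-3$. Let $\sigma$ be induced by $\iota$. Let $B'\to B$ be an \'etale double cover, with involution $\tau$ and sign local system $\varepsilon$, and put $S=(X\times_BB')/\langle(\sigma,\tau)\rangle$. Then
\[
H^*(S)=H^*(X)^\sigma\oplus H^*(X,f^*\varepsilon)^-.
\]
Regard $\varepsilon$ as a local system on $E$ and on $Z$. Since $H^*(E,\varepsilon)=0$, the space $H^*(Z,\varepsilon)=H^1(Z,\varepsilon)$ is anti-invariant. So $H^*(X,f^*\varepsilon)=\bigwedge^2H^1(Z,\varepsilon)$ is invariant. Thus $\sigma$ is numerically trivial on $S$, and $q(S)=1$. As $K_S^2<8\chi(\mo_S)$, the surface is not isogenous to a product.

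\smallskip
\emph{Case} (ii). For $i=1,2$, let $z_i\colon Z_i\to\PP^1$ be a hyperelliptic curve of large genus, with $0$ and $\infty$ among the branch points. Blowing up the two indeterminacy points of $z_1z_2$ on $Z_1\times Z_2$ gives a fibration $X\to\PP^1$. Its general fibre is of the form $F(Z_1\sqcup Z_2,u)$, and no fibre has a rational component. The product $\sigma$ of the hyperelliptic involutions acts trivially on $H^2(X)$, so it preserves all fibre components.

Pull back by a finite map from an elliptic curve, unramified over the critical values. The result is a split triple. Its fixed curve is the preimage of the two exceptional curves, so $K^2<8\chi$ by \eqref{eq: sign}. A twist is therefore not isogenous to a product, and it has $q=1$ by \cite{CLZ13, Liu18}.

\smallskip
\emph{The example with $g=9$.} The idea comes from Varley's observation that Humbert curves have double covers with constant Prym variety \cite{Var86}. Let $\Gamma$ be the Clifford group of order $32$, with centre $\{\pm1\}$, generated by $e_1,\dots,e_5$ with
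\[
e_i^2=1,\qquad e_ie_j=-e_je_i\quad(i\neq j),\qquad e_1e_2e_3e_4e_5=1.
\]
The $\Gamma$-cover $F\to\PP^1$ with five branch points and monodromies $e_i$ has genus $9$. Put $\sigma=-1$. The curve $C=F/\sigma$ has genus $5$ and a faithful action of $(\Z/2\Z)^4$, so it is not hyperelliptic. We have $H^1(C,\Q)=\bigoplus_jH^1(E_j,\Q)$, where $E_j$ is the elliptic curve branched at all the points except the $j$th.

Let $B$ be the elliptic curve $s^2=t(t^2-1)$. Let $Y\to B$ be the $\PP^1$-bundle with fibre coordinate $z$ for $t\neq\infty$ and $z/t$ near $t=\infty$. The five sections $z=1,-1,t,-t,\infty$ are disjoint except for six points, lying over $t=0,\pm1,\infty$, at each of which two sections are simply tangent. Let $B^\circ$ be the complement of these four points. Any four of the sections contain a pair that collides, so every $E_j$ has nonconstant modulus.

Transport along a loop in $B^\circ$ changes an even number of signs in $(e_1,\dots,e_5)$. Such a change is an inner automorphism, since conjugation by $e_ie_j$ changes exactly the signs of $e_i$ and $e_j$. As $\pi_1(B^\circ)$ is free, $F\to\PP^1$ extends to a normal $\Gamma$-cover of $Y$, branched at most along the five sections and the special fibres.

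A meridian of a special fibre conjugates each colliding pair $a,b$ of local generators by $(ab)^{\pm2}$, and commutes with the other generators. Since $(ab)^2$ maps to $-1$, this meridian maps to the centre of $\Gamma$. Replace $B$ by an \'etale double cover, so that an even number of these meridians map to $-1$. After multiplying the monodromy by a character $\pi_1(B^\circ)\to\{\pm1\}$, none does. We obtain a $\Gamma$-cover $S\to Y$ branched only along the sections, and a fibration $f\colon S\to B$.

Over a point of tangency, the cover is locally the quotient map of $\C^2$ by the dihedral reflection group of order $8$. So $S$ is smooth. The fibre of $f$ has a node at the origin, where $\sigma$ acts as $-\mathrm{id}$, and these nodes are the only critical points of $f$. The class $K_S$ is the pullback of a class of degree $\frac12$ on the fibres of $Y$. Hence $f$ is a stable fibration, and $S$ is minimal of general type.

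The vanishing cycles are $\sigma$-invariant, so $\V$ has trivial local monodromy. The stabilizer in $\Gamma$ of a component of a special fibre contains a conjugate of $ab$, and hence contains $\sigma$. After a further \'etale base change, $(S,f,\sigma)$ is therefore split. Its twists have $q=1$ because all the $E_j$ vary. They have $K^2=8\chi$ by \eqref{eq: sign}, since $\sigma$ fixes no curve.

It remains to show that $S$ has no \'etale cover $C_1\times C_2$. On such a cover, a nonzero $1$-form of $B$ pulls back to $\alpha_1+\alpha_2$, with $\alpha_i$ a form on $C_i$. Both $\alpha_i$ are nonzero, because $f$ has isolated critical points. Automorphisms of the bidisk preserve or exchange its two foliations. So $(\alpha_1-\alpha_2)^2$ descends to a $\Gamma$-invariant symmetric differential on $S$.

On a general fibre $F$, this is a nonzero invariant quadratic differential whose zeros have even order. It comes from a quadratic differential on $\PP^1$ with at most simple poles at the five branch points. Five poles would force a simple zero at another point. So there are four poles, and the differential is the square of a $1$-form from some $E_j$. Near $F$, then, $\alpha_1-\alpha_2$ is a closed holomorphic $1$-form which restricts on each fibre to a nonzero form from $E_j$. Its periods are constant, so $E_j$ has constant modulus. This is a contradiction.
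\end{proof}

\end{document}
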